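\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bsE}{\boldsymbol{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Critical points of random Fourier series]{Critical points of random Fourier series on a torus: a short proof of the variance asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
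\subjclass[2020]{60G15, 60G60, 60G55}
\keywords{random Fourier series, critical points, Kac--Rice formula, exponential polynomials}

\begin{abstract}
Let $u^\ve$ be the Gaussian Fourier series on the $m$-torus whose coefficients have variances $w(2\pi\ve|k|)$, where $w$ is a nonzero, nonnegative, even Schwartz function. Nicolaescu proved that the number of critical points of $u^\ve$ has variance $C'\ve^{-m}$, up to an error smaller than every power of $\ve$. We give a short proof that requires no analysis of conditional Hessians or of the singularity of the Kac--Rice density. The estimates all come from one elementary inequality for exponential polynomials. The positivity of $C'$ follows because the number of critical points is an integer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup}
Let $m\geq1$ and $\bT^m=\bR^m/\bZ^m$. We write $(\Psi_k)_{k\in\bZ^m}$ for the real trigonometric basis of $L^2(\bT^m)$: $\Psi_0=1$ and, for lexicographically positive $k$,
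\[
\Psi_k(\theta)=\sqrt2\sin2\pi\lan k,\theta\ran,\qquad
\Psi_{-k}(\theta)=\sqrt2\cos2\pi\lan k,\theta\ran.
\]
By a \emph{weight} we mean an even Schwartz function $w:\bR\to[0,\infty)$ that is not identically zero. A weight and a number $\ve>0$ determine the random function
\[
u^\ve(\theta)=\sum_{k\in\bZ^m}\sqrt{w(2\pi\ve|k|)}\,X_k\Psi_k(\theta),
\]
where the $X_k$ are independent standard normal variables. The rapid decay of $w$ makes $u^\ve$ almost surely (a.s.) smooth. We write $N(u^\ve)$ for its number of critical points, and $N_\ve$ and $\var^\ve$ for the mean and the variance of this number.

The symbol $O(\ve^\infty)$ stands for a quantity that is $O(\ve^p)$ for every $p>0$ as $\ve\searrow0$. We use $O(r^{-\infty})$ in the same way as $r\to\infty$. The letter $C$ denotes constants that depend only on $m$ and the weights under consideration.

\subsection{The main result}
As $w$ is even, $\xi\mapsto w(|\xi|)$ is a Schwartz function on $\bR^m$. So is the real, even function
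\[
V(x):=\int_{\bR^m}e^{i\lan x,\xi\ran}w(|\xi|)\,d\xi.
\]
Let $F$ be the smooth centered Gaussian function on $\bR^m$ with covariance kernel $V(x-y)$, and put $D(x)=|\det\Hess F(x)|$. Writing $p_Y$ for the density of a random vector $Y$, we define the Kac--Rice densities
\begin{equation}\label{eq:rho}
\begin{split}
\rho_1&:=p_{\nabla F(0)}(0)\,\bsE\bigl(D(0)\bigm|\nabla F(0)=0\bigr),\\
\rho_2(x)&:=p_{(\nabla F(0),\nabla F(x))}(0)\,\bsE\bigl(D(0)D(x)\bigm|\nabla F(0)=\nabla F(x)=0\bigr),
\end{split}
\end{equation}
where $x\neq0$. These Gaussian vectors are nondegenerate by Proposition \ref{prop:cov}.

\begin{theorem}\label{th:main}
For every weight $w$, the function $\rho_2-\rho_1^2$ is integrable on $\bR^m$, the constants
\[
C_m(w):=\rho_1,\qquad C'_m(w):=\rho_1+\int_{\bR^m}\bigl(\rho_2(x)-\rho_1^2\bigr)\,dx
\]
are strictly positive, and as $\ve\searrow0$,
\[
N_\ve=C_m(w)\ve^{-m}\bigl(1+O(\ve^\infty)\bigr),\qquad
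\var^\ve=C'_m(w)\ve^{-m}\bigl(1+O(\ve^\infty)\bigr).
\]
\end{theorem}

The variance formula, with this constant and this error term, is the main theorem of Nicolaescu \cite{N1}. The strict positivity of $C'_m(w)$ was left open there, and he later proved it using Wiener chaos expansions \cite{N2,N3}. Our contribution is the proof. Apart from basic Fourier analysis, it quotes only the Kac--Rice formula and B\'ezout's theorem.

\subsection{Outline of the proof}
A Kac--Rice density is a function of the covariance matrix of the gradients and Hessians. If two such matrices agree up to a small \emph{relative} error, then so do the densities, however close to singular the matrices may be (Lemma \ref{lem:dens}). The main point is that adding a small Schwartz function to $V$ changes the matrix by a small relative error, \emph{uniformly in the two points} (Proposition \ref{prop:cov}). We use these two facts three times.

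\smallskip
\noindent\textbf{Step 1.} Comparing $V$ with its periodization, we replace the densities on the torus by $\rho_1$ and $\rho_2$.

\noindent\textbf{Step 2.} Comparing $V$ with a truncation of $V$, we see that $\rho_2-\rho_1^2$ decays rapidly.

\noindent\textbf{Step 3.} Comparing $w$ with a compactly supported weight, for which the number of critical points is bounded, we see that $\rho_2$ is locally integrable.

\smallskip
Integration then gives the mean and the variance up to additive errors tending to zero. An integer-valued variable whose mean is a half-integer has variance at least $1/4$, and this forces $C'_m(w)>0$.

\subsection{Related results}
We start as in \cite{N1}, with Poisson summation and the Kac--Rice formula. That paper goes on to invert the covariance matrix of the two gradients and to expand and rescale the conditional Hessians near the diagonal. Fu and Nicolaescu \cite{FN} found a less computational argument for weighted counts in a geodesic ball. It uses the continuity of Gaussian expectations and a separately proved uniform bound $O(|x|^{2-m})$ for the two-point density. The variance is obtained from chaos expansions in \cite{N3}. Ancona, Gass, Letendre and Stecconi \cite{AGLS} treat all cumulants of much more general fields using Kergin interpolation. The main theorems of \cite{AGLS,FN,N3} give only the leading term of the variance.

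The closest precedent for our method is the work of Nazarov and Sodin \cite{NS} on zeros of Gaussian analytic functions of one variable; see Do and Vu \cite{DV} for real zeros. Lemma \ref{lem:dens} is the comparison argument of \cite[\S2]{NS}, written for critical points. Nazarov and Sodin use it both for local bounds and for clustering, and they obtain the matrix inequalities from contour integrals and compactness. The idea of deducing local integrability from B\'ezout's theorem, by comparison with a polynomial model, is due to Gass and Stecconi \cite{GS}. Lemma \ref{lem:turan} is a crude inequality of Tur\'an type, see \cite{Naz,Tur}. The variance bound for integer-valued variables is classical, and is known for point processes as Yamada's condition \cite{Yam}.

What appears to be new here is Proposition \ref{prop:cov}, its use in all three steps, and the deduction of positivity from the error term. The proposition covers near and distant pairs of points at once, with no interpolation or compactness argument. We neither use nor recover the pointwise bound $\rho_2(x)=O(|x|^{2-m})$ near the origin.

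\subsection{Organization of the paper}
Section \ref{s:dens} states the Kac--Rice formula and proves the two comparison results. Section \ref{s:proof} proves Theorem \ref{th:main}. Appendix \ref{s:app} proves the inequality for exponential polynomials.

\section{The Kac--Rice densities}\label{s:dens}

\subsection{The Kac--Rice formula}
Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices, with measure $dA=\prod_{i\leq j}da_{ij}$, and let $n=m+\dim\Sym_m$. We collect the gradient and the Hessian of a function $f$ in the vector
\[
Jf(x):=\bigl(\pa^\alpha f(x)\bigr)_{1\leq|\alpha|\leq2}\in\bR^m\times\Sym_m=\bR^n.
\]
Let $q\in\{1,2\}$. For a positive definite $qn\times qn$ matrix $\Sigma$, let $\gamma_\Sigma$ be the centered Gaussian density with covariance $\Sigma$, and set
\[
\cR(\Sigma):=\int_{(\Sym_m)^q}\gamma_\Sigma(0,A_1,\dotsc,0,A_q)\prod_{j=1}^q|\det A_j|\,dA_j\ \in(0,\infty).
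\]
This is the density of the gradients at $0$ times the conditional expectation of the product of the absolute determinants, as in \eqref{eq:rho}.

We use the following form of the \emph{Kac--Rice formula} \cite[Theorems 6.2, 6.3 and Proposition 6.5]{AW}. Let $f$ be an a.s.\ smooth centered Gaussian function on an open set $U\subset\bR^m$. Suppose that the covariance matrix $\Sigma(x_1,\dotsc,x_q)$ of $(Jf(x_1),\dotsc,Jf(x_q))$ is positive definite for all distinct $x_1,\dotsc,x_q\in U$. Then a.s.\ all critical points of $f$ are nondegenerate, and their number $Z$ in a Borel set $B\subset U$ satisfies
\begin{equation}\label{eq:KR}
\bsE\Bigl(\,\prod_{j=0}^{q-1}(Z-j)\Bigr)=\int_{B^q}\cR\bigl(\Sigma(x_1,\dotsc,x_q)\bigr)\,dx_1\cdots dx_q.
\end{equation}
This is an equality in $[0,\infty]$; finiteness is not assumed.

\subsection{Comparing densities}
Inequalities between symmetric matrices are meant in the sense of quadratic forms.

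\begin{lemma}\label{lem:dens}
If $\Sigma$ is positive definite and $a\Sigma\leq\Sigma'\leq b\Sigma$ with $0<a\leq b$, then
\[
(a/b)^n\,\cR(\Sigma)\leq\cR(\Sigma')\leq(b/a)^n\,\cR(\Sigma).
\]
\end{lemma}

\begin{proof}
We have $(\Sigma')^{-1}\geq(b\Sigma)^{-1}$ and $\det\Sigma'\geq(a/b)^{qn}\det(b\Sigma)$. Since $q\leq2$, it follows that $\gamma_{\Sigma'}\leq(b/a)^n\gamma_{b\Sigma}$ pointwise. Moreover $\cR(b\Sigma)=\cR(\Sigma)$: under the substitution $A_j\mapsto\sqrt b\,A_j$, the density, the determinants and the measure contribute the factors $b^{-qn/2}$, $b^{qm/2}$ and $b^{q(n-m)/2}$. This proves the upper bound. The lower bound follows by exchanging $\Sigma$ and $\Sigma'$.
\end{proof}

\subsection{Comparing covariance forms}
For a smooth even function $H:\bR^m\to\bR$, define
\[
S_H(x):=\Bigl((-1)^{|\beta|}\pa^{\alpha+\beta}H(x)\Bigr)_{1\leq|\alpha|,|\beta|\leq2},\qquad
\Sigma_H(x):=\begin{bmatrix}S_H(0)&S_H(-x)\\ S_H(x)&S_H(0)\end{bmatrix}.
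\]
The matrix $\Sigma_H(x)$ is symmetric, is linear in $H$, and depends only on the values of $H$ near $0$ and $\pm x$. If $f$ has covariance kernel $H(x-y)$, then $\Sigma_H(x)$ is the covariance matrix of $(Jf(y),Jf(y+x))$. Thus \eqref{eq:rho} reads
\[
\rho_1=\cR\bigl(S_V(0)\bigr),\qquad\rho_2(x)=\cR\bigl(\Sigma_V(x)\bigr).
\]

Suppose now that $H$ is also a Schwartz function, and write $H(x)=\int e^{i\lan x,\xi\ran}h(\xi)\,d\xi$. For $c=((a_\alpha),(b_\alpha))\in\bR^n\times\bR^n$, differentiation under the integral gives
\begin{equation}\label{eq:form}
\lan\Sigma_H(x)c,c\ran=\int_{\bR^m}|g(\xi)|^2h(\xi)\,d\xi,\qquad g(\xi)=P_0(\xi)+e^{i\lan x,\xi\ran}P_1(\xi),
\end{equation}
where $P_0(\xi)=\sum a_\alpha(i\xi)^\alpha$ and $P_1(\xi)=\sum b_\alpha(i\xi)^\alpha$. The following estimate is proved in Appendix \ref{s:app}.

\begin{lemma}\label{lem:turan}
Let $g(\xi)=P_0(\xi)+e^{i\lan x,\xi\ran}P_1(\xi)$, where $x\in\bR^m$ and $P_0,P_1$ are complex polynomials of degree at most $2$. Then
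\[
|g(\xi)|^2\leq C(1+|\xi|)^{10}\int_{\bR^m}|g(\eta)|^2w(|\eta|)\,d\eta,\qquad\xi\in\bR^m,
\]
with $C$ independent of $x$, $P_0$ and $P_1$.
\end{lemma}

We measure Schwartz functions with the norm $\|H\|:=\sum_{|\alpha|\leq m+11}\|\pa^\alpha H\|_{L^1(\bR^m)}$.

\begin{proposition}\label{prop:cov}
For every $x\neq0$ the matrix $\Sigma_V(x)$ is positive definite. For every real, even Schwartz function $H$,
\[
-C\|H\|\,\Sigma_V(x)\leq\Sigma_H(x)\leq C\|H\|\,\Sigma_V(x),
\]
with $C$ independent of $x$ and $H$.
\end{proposition}

\begin{proof}
Fourier inversion and integration by parts give $|h(\xi)|\leq C\|H\|(1+|\xi|)^{-m-11}$. By \eqref{eq:form} for $V$, Lemma \ref{lem:turan} says that $|g(\xi)|^2\leq C(1+|\xi|)^{10}\lan\Sigma_V(x)c,c\ran$. Multiplying these bounds and integrating, we obtain the matrix inequalities.

If $\lan\Sigma_V(x)c,c\ran=0$, then $g\equiv0$ by the same lemma. Choose $j$ with $x_j\neq0$. Applying $\pa_j^3$ to $g$ gives $(\pa_j+ix_j)^3P_1=0$, and the terms of top degree show that $P_1=0$. Hence $P_0=0$ and $c=0$.
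\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{s:proof}

Fix a smooth even function $\chi:\bR^m\to[0,1]$ that is supported in $[-\frac34,\frac34]^m$ and equals $1$ on a neighborhood of $[-\frac12,\frac12]^m$. Put $Q_\ve:=[-\frac1{2\ve},\frac1{2\ve}]^m$.

\subsection{From the torus to $\bR^m$}
The function $F^\ve(x):=(2\pi\ve)^{m/2}u^\ve(\ve x)$ is $\ve^{-1}\bZ^m$-periodic and has $N(u^\ve)$ critical points in each fundamental domain. Its covariance kernel is $V^\ve(x-y)$, where, by Poisson summation,
\[
V^\ve(x)=(2\pi\ve)^m\sum_{k\in\bZ^m}w(2\pi\ve|k|)e^{2\pi i\ve\lan k,x\ran}=\sum_{\nu\in\bZ^m}V(x+\nu/\ve).
\]
Let $H_\ve(y):=\chi(\ve y)\bigl(V^\ve(y)-V(y)\bigr)$. Its support has volume $O(\ve^{-m})$, and on this support $|y+\nu/\ve|_\infty\geq|\nu|_\infty/(4\ve)$ for all $\nu\neq0$. Since $V$ is a Schwartz function, $\|H_\ve\|=O(\ve^\infty)$.

Near $Q_\ve$ we have $V^\ve=V+H_\ve$. Proposition \ref{prop:cov} therefore gives a number $\delta=O(\ve^\infty)$ such that
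\[
(1-\delta)\Sigma_V(x)\leq\Sigma_{V^\ve}(x)\leq(1+\delta)\Sigma_V(x),\qquad x\in Q_\ve\setminus\{0\}.
\]
The same inequalities hold for the diagonal blocks $S_V(0)$ and $S_{V^\ve}(0)$. Take $\ve$ so small that $\delta<1$. Then all these matrices are positive definite, and we can set $\rho_1^\ve:=\cR(S_{V^\ve}(0))$ and $\rho_2^\ve(x):=\cR(\Sigma_{V^\ve}(x))$. By Lemma \ref{lem:dens},
\[
\rho_1^\ve=\rho_1\bigl(1+O(\ve^\infty)\bigr),\qquad
\rho_2^\ve(x)=\rho_2(x)\bigl(1+O(\ve^\infty)\bigr),
\]
uniformly for $x\in Q_\ve\setminus\{0\}$.

We now apply \eqref{eq:KR} to $F^\ve$. The case $q=1$, $U=\bR^m$ shows that a given null set a.s.\ contains no critical point, and that
\begin{equation}\label{eq:mean}
N_\ve=\ve^{-m}\rho_1^\ve=\rho_1\ve^{-m}+O(\ve^\infty).
\end{equation}
For $q=2$ take $B=U=(0,1/\ve)^m$. The difference of two distinct points of $U$ is congruent modulo $\ve^{-1}\bZ^m$ to a point of $Q_\ve\setminus\{0\}$, so the nondegeneracy hypothesis holds. By periodicity,
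\begin{equation}\label{eq:second}
\bsE\bigl(N(u^\ve)^2-N(u^\ve)\bigr)=\ve^{-m}\int_{Q_\ve}\rho_2^\ve\,dx
=\ve^{-m}\bigl(1+O(\ve^\infty)\bigr)\int_{Q_\ve}\rho_2\,dx.
\end{equation}
At this stage these are equalities in $[0,\infty]$.

\subsection{The density $\rho_2$ far from the diagonal}
Let $r=|x|_\infty$ be large, and put $G_r(y):=\bigl(1-\chi(y/r)\bigr)V(y)$. This function vanishes for $|y|_\infty\leq r/2$, so $\|G_r\|=O(r^{-\infty})$. The difference $V-G_r$ equals $V$ near $0$ and vanishes near $\pm x$. Hence
\[
\Sigma_V(x)-\Sigma_{G_r}(x)=S_V(0)\oplus S_V(0),
\]
and the value of $\cR$ on this block diagonal matrix is $\rho_1^2$. Proposition \ref{prop:cov} and Lemma \ref{lem:dens} give
\begin{equation}\label{eq:far}
\rho_2(x)=\rho_1^2\bigl(1+O(|x|^{-\infty})\bigr)\qquad\text{as }|x|\to\infty.
\end{equation}

\subsection{The density $\rho_2$ near the diagonal}
We claim that $\rho_2$ is integrable on every bounded subset of $\bR^m$.

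Suppose first that $w$ has compact support, and fix a small $\ve$. Then $u^\ve$ is a Laurent polynomial in the variables $z_j=e^{2\pi i\theta_j}$, with exponents in $[-d,d]^m$ for some nonrandom integer $d$. Its critical points are a.s.\ nondegenerate, so they give nonsingular common zeros of the $m$ polynomials $(z_1\cdots z_m)^d\,\pa_{\theta_j}u^\ve$, which have degree at most $2md$. By B\'ezout's theorem \cite[\S12.3]{Ful}, the number of isolated common zeros of $m$ polynomials on $\bC^m$ is at most the product of their degrees. Thus $N(u^\ve)\leq(2md)^m$ a.s., and \eqref{eq:second} shows that $\rho_2$ is integrable on $Q_\ve$. Since $\ve$ can be arbitrarily small, the claim follows in this case.

For a general $w$, choose any compactly supported weight $\tilde w$, with kernel $\tilde V$ and two-point density $\tilde\rho_2$. Apply Proposition \ref{prop:cov} to $w$ with $H=\tilde V$, and to $\tilde w$ with $H=V$. This gives
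\[
C^{-1}\Sigma_{\tilde V}(x)\leq\Sigma_V(x)\leq C\,\Sigma_{\tilde V}(x),\qquad x\neq0.
\]
By Lemma \ref{lem:dens} we have $\rho_2\leq C^{2n}\tilde\rho_2$, which proves the claim.

\subsection{Conclusion}
The claim and \eqref{eq:far} show that $I:=\int_{\bR^m}(\rho_2-\rho_1^2)\,dx$ converges absolutely and that
\[
\int_{Q_\ve}\rho_2\,dx=\rho_1^2\ve^{-m}+I+O(\ve^\infty).
\]
Substituting this in \eqref{eq:second} and using \eqref{eq:mean}, we get
\begin{equation}\label{eq:var}
\begin{split}
\var^\ve&=\bsE\bigl(N(u^\ve)^2-N(u^\ve)\bigr)+N_\ve-N_\ve^2\\
&=\bigl(\rho_1^2\ve^{-2m}+I\ve^{-m}\bigr)+\rho_1\ve^{-m}-\rho_1^2\ve^{-2m}+O(\ve^\infty)\\
&=C'_m(w)\ve^{-m}+O(\ve^\infty).
\end{split}
\end{equation}

It remains to prove positivity. We have $\rho_1>0$ because $\cR$ is positive. For $j=1,2,\dotsc$, define $\ve_j$ by $\rho_1\ve_j^{-m}=j+\frac12$. By \eqref{eq:mean}, $N_{\ve_j}=j+\frac12+o(1)$, so the integer $N(u^{\ve_j})$ always differs from its mean by at least $\frac12-o(1)$. Now \eqref{eq:var} gives
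\[
C'_m(w)\ve_j^{-m}=\var^{\ve_j}+o(1)\geq\tfrac14-o(1).
\]
Hence $C'_m(w)>0$, and the additive errors in \eqref{eq:mean} and \eqref{eq:var} can be written as factors $1+O(\ve^\infty)$. This proves Theorem \ref{th:main}.\qed

\appendix

\section{An inequality for exponential polynomials}\label{s:app}

\begin{proof}[Proof of Lemma \ref{lem:turan}]
We first bound $g$ along an arithmetic progression by its first six values. Given $\eta,v\in\bR^m$, put $g_j:=g(\eta+jv)$ and $z:=e^{i\lan x,v\ran}$. Then $g_j=p_0(j)+z^jp_1(j)$, where $p_0,p_1$ are polynomials of degree at most $2$. Consequently
\[
\sum_{j\geq0}g_jt^j=\frac{\Pi(t)}{(1-t)^3(1-zt)^3}
\]
for a polynomial $\Pi$ of degree at most $5$. Multiplying by the denominator and using $|z|=1$, we see that the absolute values of the coefficients of $\Pi$ add up to at most $2^6(|g_0|+\dots+|g_5|)$. The coefficient of $t^j$ in $(1-t)^{-3}(1-zt)^{-3}$ is bounded in absolute value by the coefficient of $t^j$ in $(1-t)^{-6}$, which is $\binom{j+5}{5}\leq(j+1)^5$. Therefore, for every integer $\ell\geq0$,
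\begin{equation}\label{eq:prog}
|g(\eta+\ell v)|\leq2^6(\ell+1)^5\sum_{j=0}^5|g(\eta+jv)|.
\end{equation}

Next we average over the starting point $\eta$. Choose a ball $B=B(\xi_0,2r)$ on which $w(|\cdot|)$ is bounded below by a positive constant, and let $B'=B(\xi_0,r)$. Given $\xi\in\bR^m$, set
\[
\ell:=\bigl\lceil10+5|\xi-\xi_0|/r\bigr\rceil\leq C(1+|\xi|).
\]
For $0\leq j\leq5$, the map $\eta\mapsto\eta+j(\xi-\eta)/\ell$ sends $B'$ into $B$ and has Jacobian $(1-j/\ell)^m\geq2^{-m}$. Apply \eqref{eq:prog} with $v=(\xi-\eta)/\ell$, square, and integrate over $\eta\in B'$. This gives
\[
\vol(B')\,|g(\xi)|^2\leq C\ell^{10}\int_B|g(\eta)|^2\,d\eta
\leq C(1+|\xi|)^{10}\int_{\bR^m}|g(\eta)|^2w(|\eta|)\,d\eta.\qedhere
\]
\end{proof}

\end{document}
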